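\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}

\title{$\Gamma$-convergence of non-local, non-convex functionals\\ in any dimension, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-local, non-convex functionals of Brezis and Nguyen, built on a Borel function $\varphi\ge0$ with $\varphi(0)=0$ and $\int_0^\infty\varphi(t)t^{-p-1}\,dt<\infty$. We prove in every dimension that they $\Gamma$-converge in $L^p$ to a multiple of $\int|\nabla u|^p$. No further assumption on $\varphi$ is needed when $p=1$. When $p>1$ we assume that $\varphi(t)=O(t^p)$ at infinity, and we show that the $\Gamma$-limit may fail to exist under any faster growth. The normalized constant in the limit is given by a periodic problem on the line and does not depend on the dimension. If $\varphi$ decays like $t^{-q}$, this constant is positive exactly when $q\le p(p-1)$.
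\end{abstract}

\section{Introduction and statement of the main results}

Let $d\ge1$ and $p\ge1$, let $\Omega\subset\R^d$ be open, and let $\varphi:[0,\infty)\to[0,\infty)$ be a Borel function with $\varphi(0)=0$. For a measurable $u:\Omega\to\R$ and $\delta>0$, the functionals of Brezis and Nguyen \cite{BN1,BN2,BN3} are
\begin{equation}\label{def}
\Lambda(u,\Omega):=\int_\Omega\int_\Omega\frac{\varphi(|u(x)-u(y)|)}{|x-y|^{d+p}}\,dx\,dy,
\qquad \Lambda_\delta(u,\Omega):=\delta^p\Lambda(u/\delta,\Omega).
\end{equation}
Our basic hypothesis is the integrability of $\varphi(t)t^{-p-1}$, which we normalize by
\begin{equation}\label{int}
\int_0^\infty\varphi(t)\,t^{-p-1}\,dt=1/2 .
\end{equation}
For $p>1$ we also use the growth condition
\begin{equation}\label{growth}
\limsup_{t\to\infty}t^{-p}\varphi(t)<\infty .
\end{equation}
Concerning $\Omega$, we assume that
\begin{equation}\label{dom}
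\text{the restrictions to $\Omega$ of functions in $C_c^\infty(\R^d)$ are dense in $W^{1,p}(\Omega)$.}
\end{equation}
This is true for $\R^d$, for intervals, for bounded Lipschitz domains, and more generally for open sets with the segment property \cite[Theorem 3.22]{AF}.

We call \emph{profile} a Borel function $w\in L^p_{\rm loc}(\R)$ such that, for some $L>0$, one has $w(s+L)=w(s)+L$ for all $s$. Set
\begin{equation}\label{kappa}
E(w):=\frac1L\int_0^L\int_\R\frac{\varphi(|w(s)-w(t)|)}{|s-t|^{p+1}}\,dt\,ds,
\qquad \kappa:=\inf\{E(w);\ w\text{ is a profile}\}.
\end{equation}
The profile $w(s)=s$ has energy $1$ by \eqref{int}, so $0\le\kappa\le1$. Finally, let
\[
\gamma_{d,p}:=\frac12\int_{\Sp}|\sigma_1|^p\,d\sigma\qquad(\text{so that }\gamma_{1,p}=1).
\]

\begin{theorem}\label{thm1}
Let $d\ge1$ and $p\ge1$, and assume \eqref{int} and \eqref{dom}. If $p>1$, assume also \eqref{growth}. Then, as $\delta\to0$, $\Lambda_\delta(\cdot,\Omega)$ $\Gamma$-converges in $L^p(\Omega)$ to
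\[
\Lambda_0(u,\Omega):=\kappa\,\gamma_{d,p}\int_\Omega|\nabla u|^p\,dx,
\]
where $\kappa$ is given by \eqref{kappa}. In particular, $\kappa$ depends neither on $\Omega$ nor on $d$.
\end{theorem}

For $p=1$ the integral denotes the total variation. If $\kappa>0$, then $\Lambda_0=+\infty$ outside $W^{1,p}(\Omega)$ (outside $BV(\Omega)$ if $p=1$). If $\kappa=0$, then $\Lambda_0$ vanishes on all of $L^p(\Omega)$.

Condition \eqref{growth} is optimal, already for $d=1$.

\begin{theorem}\label{thm2}
Let $p>1$ and let $\omega:(0,\infty)\to(0,\infty)$ tend to $+\infty$ at infinity. There is a continuous function $\varphi$, positive on $(0,\infty)$, which satisfies \eqref{int},
\[
\varphi(t)=O(t^{p+1})\ \text{ as }t\to0,\qquad \varphi(t)=o\big(t^p\omega(t)\big)\ \text{ as }t\to\infty,
\]
and for which $\Lambda_\delta(\cdot,(0,1))$ has no $\Gamma$-limit in $L^p(0,1)$ as $\delta\to0$.
\end{theorem}

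The last result concerns the positivity of $\kappa$.

\begin{theorem}\label{thm3}
Let $\varphi$ be as in Theorem \ref{thm1}.
\begin{enumerate}
\item[i)] If $p>1$ and $\liminf_{t\to\infty}t^{p(p-1)}\varphi(t)>0$, then $\kappa>0$.
\item[ii)] If $p>1$ and $\limsup_{t\to\infty}t^{q}\varphi(t)<\infty$ for some $q>p(p-1)$, then $\kappa=0$.
\item[iii)] If $p=1$ and $\liminf_{L\to\infty}\frac1L\int_0^L\varphi(t)\,dt=0$, then $\kappa=0$.
\end{enumerate}
\end{theorem}

Let us compare these statements with what was known.

\medskip
$\bullet$ On monotonicity. For $\varphi=c\mathbf 1_{(1,\infty)}$, the $\Gamma$-convergence is due to Nguyen \cite{Ng1}, building on work of Bourgain and Nguyen \cite{BoNg}. Brezis and Nguyen treated functions $\varphi$ which are continuous apart from finitely many jumps and satisfy
\begin{equation}\label{old}
\varphi(t)\le C\min\{t^{p+1},1\}.
\end{equation}
They proved the $\Gamma$-convergence in any dimension if $\varphi$ is non-decreasing \cite{BN1,BN2}, and without monotonicity if $d=1$ \cite{BN3}. The case of a non-monotone $\varphi$ with $d>1$ is left open in \cite{BN3}. It is contained in Theorem \ref{thm1}.

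$\bullet$ On condition \eqref{int}. It is suggested in \cite{BN3} that \eqref{old} might be replaced by the mere finiteness of the integral in \eqref{int}. By Theorems \ref{thm1} and \ref{thm2}, this is true for $p=1$ and false for every $p>1$. Note that \eqref{growth} follows from \eqref{int} when $\varphi$ is non-decreasing.

$\bullet$ On the dimension. Antonucci, Gobbino, Migliorini and Picenni computed $\kappa$ for $\varphi=c\mathbf 1_{(1,\infty)}$ in \cite{AGMP1}, and some other monotone examples are computed in \cite{AGP}. In \cite[Section 1]{AGMP2} they express the belief that this constant, which they call the shape factor, never depends on $d$. Theorem \ref{thm1} confirms this.

$\bullet$ On the positivity of $\kappa$. It is noted in \cite{BN3} that $\kappa=0$ if $\varphi$ has compact support and that $\kappa>0$ if $\liminf_{t\to\infty}\varphi(t)>0$, and a weaker sufficient condition at infinity is asked for. Theorem \ref{thm3} gives one for $p>1$, with the best exponent. For $p=1$ it shows that the known condition is necessary whenever $\varphi$ has a limit at infinity. Altogether, if $p\ge1$ and $\varphi(t)$ is comparable to $t^{-q}$ at infinity with $q\ge0$, then
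\[
\kappa>0\iff q\le p(p-1).
\]
We do not obtain a necessary and sufficient condition for an arbitrary $\varphi$.

\medskip
Several ideas in the proofs come from earlier work. Cutting a function at two well chosen points, extending it by constants and repeating it periodically is a device of \cite{BN3}. The passage from an oscillation estimate on intervals to the lower bound in $\R^d$ follows \cite{AGMP1,AGMP2}. Our recovery families have the form $\delta w(u/\delta)$; when $w$ is the integer part, this is the vertical $\delta$-segmentation of \cite{AGMP1}. To these we add an average over the height of the period, which replaces pointwise bounds on $\varphi$, and, for $p=1$, a change of variable built on the maximal function, which replaces truncation.

Theorem \ref{thm1} is proved in Section \ref{sec2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

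We have to check the following two properties for each $u\in L^p(\Omega)$.
\begin{enumerate}
\item[(G1)] If $\delta_k\to0$ and $u_k\to u$ in $L^p(\Omega)$, then $\liminf_{k}\Lambda_{\delta_k}(u_k,\Omega)\ge\Lambda_0(u,\Omega)$.
\item[(G2)] There is a family $u_\delta\to u$ in $L^p(\Omega)$ with $\limsup_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)\le\Lambda_0(u,\Omega)$.
\end{enumerate}
We always work with Borel representatives. We write $I:=(0,1)$, $\varphi_\delta(t):=\delta^p\varphi(t/\delta)$, and
\[
\Lambda_\delta(u;A,B):=\int_A\int_B\frac{\varphi_\delta(|u(x)-u(y)|)}{|x-y|^{d+p}}\,dy\,dx .
\]
For functions of one variable, all functionals are understood with $d=1$. Observe that $\varphi_\delta$ also satisfies \eqref{int}.

\subsection{Proof of Property (G2)}

Call a continuous function $u:\R^d\to\R$ \emph{simple} if there is a finite family $\cP$ of closed $d$-simplices with disjoint interiors such that $u$ is affine and non-constant on each $P\in\cP$, and $u=0$ on $Z:=\R^d\setminus\bigcup_{P\in\cP}P$.

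\begin{lemma}\label{lem-rec}
Let $u$ be simple and let $w$ be a profile with $E(w)<\infty$. There is a family $u_\delta\to u$ in $L^p(\R^d)$ such that
\[
\limsup_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)\le E(w)\,\gamma_{d,p}\int_\Omega|\nabla u|^p\,dx .
\]
\end{lemma}

\begin{proof}
For $R\ge0$, consider the periodic function
\[
e_R(s):=\int_\R\frac{\varphi(|w(s)-w(t)|)}{\max\{|s-t|,R\}^{p+1}}\,dt .
\]
Denote by $\langle\cdot\rangle$ the mean over a period. Then $\langle e_0\rangle=E(w)$, and $\langle e_R\rangle\to0$ as $R\to\infty$ by dominated convergence. After replacing $w$ by $w(s_0+\cdot)-w(s_0)$ for a suitable $s_0$, we have $w(0)=0$ and $e_0(0)<\infty$. Set
\[
u_\delta:=\delta\,w(u/\delta).
\]
If $A$ is a measurable subset of some $P\in\cP$, the image under $u$ of the Lebesgue measure on $A$ has a bounded density with compact support. Hence, by the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
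\lim_{\delta\to0}\int_Af(u(x)/\delta)\,dx=|A|\,\langle f\rangle\quad\text{for every periodic }f\in L^1_{\rm loc}(\R).
\end{equation}
Taking $f(s)=|w(s)-s|^p$ and noting that $u_\delta=0$ on $Z$, we get $\|u_\delta-u\|_{L^p}=O(\delta)$. Next,
\[
\Lambda_\delta(u_\delta,\Omega)\le\sum_{P}\Lambda_\delta(u_\delta;P\cap\Omega,P)+\sum_{P\ne Q}\Lambda_\delta(u_\delta;P,Q)+2\sum_P\Lambda_\delta(u_\delta;P,Z).
\]
We estimate the three sums in turn. The constants $C$ depend only on $u$, $d$ and $p$.

Let $\xi$ be the gradient of $u$ on $P$, let $x\in P$ and put $s=u(x)/\delta$. In polar coordinates,
\begin{align*}
\int_P\frac{\varphi_\delta(|u_\delta(x)-u_\delta(y)|)}{|x-y|^{d+p}}\,dy
&\le\frac12\int_{\Sp}\int_\R\frac{\delta^p\varphi(|w(s)-w(s+r\,\xi\cdot\sigma/\delta)|)}{|r|^{p+1}}\,dr\,d\sigma\\
&=\gamma_{d,p}|\xi|^pe_0(s).
\end{align*}
By \eqref{RL}, the upper limit of the first sum is at most $E(w)\gamma_{d,p}\int_\Omega|\nabla u|^p$.

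Let $Q\ne P$, $x\in P$ and $\rho(x):=\dist(x,\partial P)$. The set $Q\cap\{u=\tau\}$ lies in a hyperplane. Since $u$ is Lipschitz, its distance to $x$ is at least $C^{-1}\max\{|u(x)-\tau|,\rho(x)\}$. Therefore
\[
\int_{Q\cap\{u=\tau\}}\frac{d\mathcal H^{d-1}(y)}{|x-y|^{d+p}}\le\frac{C}{\max\{|u(x)-\tau|,\rho(x)\}^{p+1}} .
\]
Integrating over the levels $\tau=\delta t$, we find
\[
\Lambda_\delta(u_\delta;P,Q)\le C\int_Pe_{\rho(x)/\delta}(u(x)/\delta)\,dx.
\]
As $e_R$ is non-increasing in $R$, \eqref{RL} yields, for all $\eta,R>0$,
\[
\limsup_{\delta\to0}\Lambda_\delta(u_\delta;P,Q)\le C\,|\{x\in P;\ \rho(x)<\eta\}|\,E(w)+C\langle e_R\rangle .
\]
Letting $\eta\to0$ and $R\to\infty$ shows that the second sum tends to $0$.

Finally, $|x-y|\ge C^{-1}|u(x)|$ for $y\in Z$. Thus
\[
\Lambda_\delta(u_\delta;P,Z)\le C\int_P\frac{\varphi_\delta(|u_\delta(x)|)}{|u(x)|^p}\,dx
\le C\int_{\delta|t|\le\|u\|_\infty}\delta|t|\,\frac{\varphi(|w(t)|)}{|t|^{p+1}}\,dt .
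\]
This tends to $0$ by dominated convergence, because $e_0(0)<\infty$.
\end{proof}

\begin{proof}[Proof of Property (G2)]
Let $F(u)$ be the infimum of $\limsup_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)$ over all families $u_\delta\to u$ in $L^p(\Omega)$. By the usual diagonal argument, the infimum is attained and $F$ is lower semicontinuous on $L^p(\Omega)$. By Lemma \ref{lem-rec}, $F\le\Lambda_0(\cdot,\Omega)$ on restrictions of simple functions.

Every function in $C_c^\infty(\R^d)$ is a limit in $W^{1,p}(\R^d)$ of simple functions: interpolate it on a fine regular triangulation, and perturb slightly the non-zero nodal values so that they become distinct. By \eqref{dom}, $F\le\Lambda_0(\cdot,\Omega)$ on $W^{1,p}(\Omega)$. If $p=1$, this extends to $BV(\Omega)$, since each $u\in BV(\Omega)$ is the $L^1$ limit of functions $u_n\in W^{1,1}(\Omega)$ with $\int_\Omega|\nabla u_n|\to\int_\Omega|\nabla u|$ \cite[Theorem 3.9]{AFP}. If $\kappa=0$, we get $F=0$ on $L^p(\Omega)$ by density.
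\end{proof}

\subsection{Proof of Property (G1)}

We may suppose that $\kappa>0$, and we do so until the end of Section \ref{sec2}. Assumption \eqref{dom} is not needed here. The main point is the following estimate, in which $\osc_Ju:=\operatorname{ess\,sup}_Ju-\operatorname{ess\,inf}_Ju$.

\begin{proposition}\label{prop-osc}
Let $\varphi$ be as in Theorem \ref{thm1} and let $J$ be a bounded open interval. If $\delta_k\to0$ and $u_k\to u$ in $L^p(J)$, then
\[
\liminf_{k\to\infty}\Lambda_{\delta_k}(u_k,J)\ge\kappa\,|J|^{1-p}(\osc_Ju)^p .
\]
\end{proposition}

We first show how it implies (G1).

\begin{proof}[Proof of Property (G1)]
Passing to a subsequence, we may assume that $\Lambda_{\delta_k}(u_k,\Omega)\to N<\infty$ and $\sum_k\|u_k-u\|_{L^p}^p<\infty$. For $\sigma\in\Sp$ and $z\in\sigma^\perp$, write $u^{\sigma,z}(t)=u(z+t\sigma)$ and $A^{\sigma,z}=\{t;\ z+t\sigma\in A\}$. Polar coordinates give
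\begin{equation}\label{slice}
\Lambda_{\delta_k}(u_k,\Omega)=\frac12\int_{\Sp}\int_{\sigma^\perp}\Lambda_{\delta_k}(u_k^{\sigma,z},\Omega^{\sigma,z})\,dz\,d\sigma .
\end{equation}
For every $\sigma$ and a.e.\ $z$, we have $u_k^{\sigma,z}\to u^{\sigma,z}$ in $L^p(\Omega^{\sigma,z})$. Fix such a pair $(\sigma,z)$, let $h>0$, and set $\Omega_h=\{x;\ \dist(x,\R^d\setminus\Omega)>h\}$.

For a.e.\ $t\in(0,h)$, all the points $t_i=t+ih$, $i\in\Z$, which lie in $\Omega^{\sigma,z}$ are Lebesgue points of $u^{\sigma,z}$. The intervals $(t_i,t_{i+1})$ with $t_i\in\Omega_h^{\sigma,z}$ are disjoint and have closure in $\Omega^{\sigma,z}$. On each of them, the oscillation of $u^{\sigma,z}$ is at least $|u^{\sigma,z}(t_{i+1})-u^{\sigma,z}(t_i)|$. We apply Proposition \ref{prop-osc} to these intervals, sum over $i$ and average over $t$. This gives
\[
\liminf_{k\to\infty}\Lambda_{\delta_k}(u_k^{\sigma,z},\Omega^{\sigma,z})\ge\kappa\int_{\Omega_h^{\sigma,z}}\frac{|u^{\sigma,z}(t+h)-u^{\sigma,z}(t)|^p}{h^p}\,dt .
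\]
By \eqref{slice} and Fatou's lemma,
\[
N\ge\frac\kappa2\int_{\Sp}\int_{\Omega_h}\frac{|u(x+h\sigma)-u(x)|^p}{h^p}\,dx\,d\sigma .
\]
Let $\Omega'\Subset\Omega$ be open and let $\zeta_\eps$ be a standard mollifier. For small $\eps$ and $h$, Jensen's inequality allows us to replace $u$ by $u*\zeta_\eps$ and $\Omega_h$ by $\Omega'$. As $h\to0$ we obtain $N\ge\kappa\gamma_{d,p}\int_{\Omega'}|\nabla(u*\zeta_\eps)|^p$. Letting $\eps\to0$ and then $\Omega'\uparrow\Omega$, we conclude that $u\in W^{1,p}(\Omega)$ (or $u\in BV(\Omega)$ if $p=1$) and that $N\ge\Lambda_0(u,\Omega)$.
\end{proof}

To prove Proposition \ref{prop-osc} we turn $u_k$ into a profile. The errors made in this process are measured by the even function
\[
\Psi_\delta(z):=\int_\R\frac{\varphi_\delta(|z+t|)}{(1+|t|)^{p+1}}\,dt,\qquad z\in\R .
\]
Since $1+|t|\le(1+|z'|)(1+|t-z'|)$, we have
\begin{equation}\label{peetre}
\Psi_\delta(z+z')\le(1+|z'|)^{p+1}\Psi_\delta(z).
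\end{equation}
Moreover, by \eqref{int} and dominated convergence,
\begin{equation}\label{psi0}
\Psi_\delta(0)=2\int_0^\infty\frac{\varphi(t)}{(t+1/\delta)^{p+1}}\,dt\to0\quad\text{as }\delta\to0 .
\end{equation}

\begin{lemma}\label{lem-per}
Let $p\ge1$ and assume \eqref{int}. Let $\delta_k\to0$, $(v_k)\subset L^p(I)$, $0<h<h'$ and $\theta>0$. Suppose that
\begin{equation}\label{spread}
\big|\{(x,y)\in I^2;\ h\le|v_k(x)-v_k(y)|\le h'\}\big|>\theta\quad\text{for large }k,
\end{equation}
and that
\begin{equation}\label{Rk}
R_k:=\int_I\int_I\Psi_{\delta_k}(v_k(x)-v_k(y))\,dx\,dy\to0 .
\end{equation}
Then $\liminf_k\Lambda_{\delta_k}(v_k,I)\ge\kappa h^p$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda_{\delta_k}(v_k,I)\le N$ for all $k$. Fix $\eta\in(0,1)$. We write $v,\delta$ for $v_k,\delta_k$. The constants $C$ depend only on $p,\eta,h'$, and $o(1)$ refers to $k\to\infty$ with $\eta$ fixed.

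\emph{Step 1: cutting and extending.} Set
\[
g(x,y)=\frac{\varphi_\delta(|v(x)-v(y)|)}{|x-y|^{p+1}},\qquad f(x)=\int_Ig(x,y)\,dy,\qquad r(x)=\int_I\Psi_\delta(v(x)-v(y))\,dy .
\]
The part of the set in \eqref{spread} where $x<y$ has measure greater than $\theta/2$. By Chebyshev's inequality, it contains a pair $(a,b)$ such that
\begin{equation}\label{ab}
f(a)+f(b)+g(a,b)\le15N/\theta,\qquad r(b)\le5R_k/\theta .
\end{equation}
Changing $v$ into $-v$ if necessary, we have $m:=v(b)-v(a)\in[h,h']$. Define $V$ on $K:=[a-\eta,b+3\eta]$ by
\[
V(x)=\begin{cases}
v(a)&\text{on }A:=[a-\eta,a),\\
v(x)&\text{on }[a,b],\\
v(b)&\text{on }B:=(b,b+\eta],\\
v(b)+x-b-\eta&\text{on }Q:=(b+\eta,b+3\eta].
\end{cases}
\]
Outside $[a,b]$ we have $|V-v(b)|\le h'+2$. Hence \eqref{peetre}, \eqref{psi0} and \eqref{ab} give
\begin{gather}
\int_K\Psi_\delta(V(y)-v(b))\,dy\le r(b)+C\Psi_\delta(0)=o(1),\label{e1}\\
\int_K\int_K\Psi_\delta(V(y)-V(x))\,dx\,dy\le R_k+C\int_K\Psi_\delta(V(y)-v(b))\,dy=o(1).\label{e2}
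\end{gather}
By comparing distances, we get
\[
\Lambda_\delta(V;A,[a,b])\le\eta f(a),\qquad\Lambda_\delta(V;B,[a,b])\le\eta f(b),\qquad\Lambda_\delta(V;A,B)\le\eta^2g(a,b).
\]
By \eqref{int},
\[
\Lambda_\delta(V;Q,Q)\le2\eta,\qquad\Lambda_\delta(V;Q,B)\le\int_0^{2\eta}\frac{\varphi_\delta(\tau)}{\tau^p}\,d\tau\le\eta .
\]
By \eqref{e1},
\[
\Lambda_\delta(V;Q,[a-\eta,b])\le\eta^{-p-1}\int_K\int_0^{2\eta}\varphi_\delta(|v(b)-V(y)+\tau|)\,d\tau\,dy=o(1).
\]
Adding these estimates, we obtain
\begin{equation}\label{e3}
\Lambda_\delta(V,K)\le\Lambda_\delta(v,I)+(30N/\theta+4)\eta+o(1).
\end{equation}

\emph{Step 2: a one-parameter family of profiles.} For $s\in(\eta,2\eta)$, let $K_s=[a-\eta,b+\eta+s)$. Its length $\ell$ lies in $(3\eta,1+4\eta)$. Define $V_s$ on $\R$ by
\[
V_s(x+j\ell)=V(x)+j(m+s),\qquad x\in K_s,\ j\in\Z .
\]
Then $w(t):=\delta^{-1}V_s\big(\ell\delta t/(m+s)\big)$ is a profile, with $L=(m+s)/\delta$. A change of variables shows that $\Lambda_\delta(V_s;K_s,\R)=(m+s)^p\ell^{1-p}E(w)$. By the definition of $\kappa$,
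\begin{equation}\label{e4}
\kappa h^p(1+4\eta)^{1-p}\le\Lambda_\delta(V_s;K_s,\R)\le\Lambda_\delta(V,K)+2\sum_{j\ge1}\Lambda_\delta(V_s;K_s,K_s+j\ell).
\end{equation}
Points $x\in K_s$ and $y\in K_s+j\ell$ satisfy $|x-y|\ge j\eta$, unless $j=1$ and both are within distance $\eta$ of the junction $b+\eta+s$. Near the junction, $V_s$ is continuous, has slope $1$ on the left, and is constant on the right. So these exceptional pairs contribute at most $\int_0^\eta\varphi_\delta(\tau)\tau^{-p}\,d\tau\le\eta/2$. The sum in \eqref{e4} is therefore at most
\begin{equation}\label{e5}
\frac\eta2+\eta^{-p-1}\int_K\int_K\sum_{j\ge1}\frac{\varphi_\delta(|V(y)-V(x)+j(m+s)|)}{j^{p+1}}\,dx\,dy .
\end{equation}

\emph{Step 3: averaging.} For $z\in\R$, the substitution $t=j(m+s)\le j(h'+2)$ gives
\[
\frac1\eta\int_\eta^{2\eta}\sum_{j\ge1}\frac{\varphi_\delta(|z+j(m+s)|)}{j^{p+1}}\,ds
\le\frac1\eta\int_0^\infty\varphi_\delta(|z+t|)\sum_{j\ge\max\{1,\,t/(h'+2)\}}j^{-p-2}\,dt\le C\Psi_\delta(z).
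\]
By \eqref{e2}, the mean of \eqref{e5} over $s\in(\eta,2\eta)$ is $\eta/2+o(1)$. Averaging \eqref{e4} and using \eqref{e3}, we arrive at
\[
\kappa h^p(1+4\eta)^{1-p}\le\Lambda_{\delta_k}(v_k,I)+(30N/\theta+5)\eta+o(1).
\]
It remains to let $k\to\infty$ and then $\eta\to0$.
\end{proof}

In the proof of Proposition \ref{prop-osc} we may assume, by scaling, that $J=I$. We may also assume that $\Lambda_{\delta_k}(u_k,I)$ is bounded and convergent, and that $\osc_Iu>0$. Fix $0<h<\osc_Iu$. For some $h'$ and $\theta>0$, the set where $h<|u(x)-u(y)|<h'$ has measure greater than $\theta$. Since $u_k\to u$ in measure, $(u_k)$ satisfies \eqref{spread}. What is left to prove is
\begin{equation}\label{goal}
\lim_{k\to\infty}\Lambda_{\delta_k}(u_k,I)\ge\kappa h^p .
\end{equation}

\subsubsection{Proof of Proposition \ref{prop-osc} for $p=1$}

By \eqref{peetre} and \eqref{psi0}, condition \eqref{Rk} holds for every sequence which is bounded in $L^2(I)$. Our sequence is only bounded in $L^1(I)$, and truncation may increase its energy. We gain integrability first qualitatively, and then with a uniform bound.

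Let $\cM$ be the uncentered Hardy--Littlewood maximal operator on $\R$, taken over closed intervals. Functions on $I$ are extended by $0$.

\begin{lemma}\label{lem-repar}
Let $p=1$, $\delta>0$, and let $u\in L^1(I)$ satisfy $\Lambda_\delta(u,I)<\infty$. There is a sequence $(v_n)\subset L^3(I)$ such that $\Lambda_\delta(v_n,I)\to\Lambda_\delta(u,I)$, $\|v_n\|_{L^1}\to\|u\|_{L^1}$, and, for every Borel set $S\subset\R$,
\[
|\{(x,y)\in I^2;\ v_n(x)-v_n(y)\in S\}|\to|\{(x,y)\in I^2;\ u(x)-u(y)\in S\}| .
\]
\end{lemma}

\begin{proof}
A theorem of Coifman and Rochberg \cite{CR} states that $\cM((\cM u)^{1/2})\le C(\cM u)^{1/2}$ a.e., with an absolute constant $C$. Hence $g_n:=\max\{1,\cM u/n\}^{1/2}$ satisfies $\cM g_n\le(1+C)g_n$ a.e. Put $\rho_n=g_n^{-4}$. Almost everywhere we have
\[
0<\rho_n\le1,\qquad\rho_n\to1,\qquad\rho_n|u|^3\le n^2|u| .
\]
By Jensen's inequality, for a.e.\ $x<y$,
\begin{equation}\label{RH}
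\fint_x^y\rho_n\ge\Big(\fint_x^yg_n\Big)^{-4}\ge(1+C)^{-4}\max\{\rho_n(x),\rho_n(y)\}.
\end{equation}
Let $\Phi_n(x)=\int_0^x\rho_n\big/\int_0^1\rho_n$. This is an absolutely continuous homeomorphism of $[0,1]$ with $\Phi_n'>0$ a.e., and $\Phi_n'\to1$ boundedly a.e. Set $v_n=u\circ\Phi_n^{-1}$. Then $\int_I|v_n|^3=\int_I|u|^3\Phi_n'<\infty$, and
\[
\Lambda_\delta(v_n,I)=2\iint_{0<x<y<1}\frac{\varphi_\delta(|u(x)-u(y)|)}{|x-y|^2}\,\frac{\rho_n(x)\rho_n(y)}{\big(\fint_x^y\rho_n\big)^2}\,dx\,dy .
\]
The last factor tends to $1$ a.e., and it is uniformly bounded by \eqref{RH}. The first assertion follows by dominated convergence. The other two follow from the same change of variables.
\end{proof}

For $\varphi=c\mathbf 1_{(1,\infty)}$, inequalities of the following kind are due to Nguyen \cite{Ng2}. Here we derive one from the sole fact that $\kappa>0$.

\begin{lemma}\label{lem-L3}
Let $p=1$, assume \eqref{int}, and suppose that $\kappa>0$. There is a constant $C$, depending only on $\varphi$, such that
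\[
\|v\|_{L^3(I)}\le C\big(\|v\|_{L^1(I)}+\Lambda_\delta(v,I)+\delta\big)\qquad\text{for all }v\in L^3(I),\ \delta>0 .
\]
\end{lemma}

\begin{proof}
Write $v_J=\fint_Jv$. We claim that for each $\eps\in(0,1)$ there is $C_\eps$ such that
\begin{equation}\label{claim}
\fint_J|v-v_J|\le\eps\Big(\fint_J|v-v_J|^2\Big)^{1/2}+C_\eps\big(\Lambda_\delta(v,J)+\delta\big)
\end{equation}
for all bounded intervals $J$, all $v\in L^2(J)$ and all $\delta>0$. Since $p=1$, this inequality is invariant under affine changes of $x$, and it is homogeneous of degree one in $(v,\delta)$. So if the claim fails, there are numbers $\delta_k>0$ and functions $v_k$ of mean zero on $I$ with
\[
1=\|v_k\|_{L^2}\ge\|v_k\|_{L^1}>\eps+k\big(\Lambda_{\delta_k}(v_k,I)+\delta_k\big).
\]
Thus $\delta_k\to0$ and $\Lambda_{\delta_k}(v_k,I)\to0$, and \eqref{Rk} holds. The function $X(x,y)=|v_k(x)-v_k(y)|$ satisfies $\iint X>\eps$ and $\iint X^2=2$. Therefore
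\[
\eps<\frac\eps4+\frac8\eps\,\big|\{\eps/4\le X\le8/\eps\}\big|+\frac\eps4 ,
\]
which is \eqref{spread} with $h=\eps/4$, $h'=8/\eps$ and $\theta=\eps^2/16$. Lemma \ref{lem-per} gives $0\ge\kappa\eps/4$. This contradiction proves \eqref{claim}.

Let $v^\sharp(x)$ be the supremum of $\fint_J|v-v_J|$ over the intervals $J\subset I$ containing $x$. The Fefferman--Stein inequality \cite{FS}, in its local form (see \cite[Chapter 6]{GM}), reads
\[
\|v\|_{L^3(I)}\le C\big(\|v^\sharp\|_{L^3(I)}+\|v\|_{L^1(I)}\big).
\]
By \eqref{claim}, $v^\sharp\le\eps(\cM(v^2))^{1/2}+C_\eps(\Lambda_\delta(v,I)+\delta)$. Since $\cM$ is bounded on $L^{3/2}$, we get, with an absolute constant $C$,
\[
\|v\|_{L^3}\le C\eps\|v\|_{L^3}+CC_\eps(\Lambda_\delta(v,I)+\delta)+C\|v\|_{L^1}.
\]
For small $\eps$ the first term on the right, which is finite, can be absorbed.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $p=1$]
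We apply Lemma \ref{lem-repar} to each $u_k$. This gives a sequence $(v_k)\subset L^3(I)$ which is bounded in $L^1(I)$, satisfies \eqref{spread}, and has $\Lambda_{\delta_k}(v_k,I)\le\Lambda_{\delta_k}(u_k,I)+1/k$. By Lemma \ref{lem-L3} it is bounded in $L^3(I)$, so it satisfies \eqref{Rk}. Now \eqref{goal} follows from Lemma \ref{lem-per}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop-osc} for $p>1$}

\begin{proof}[Proof of \eqref{goal} for $p>1$]
By \eqref{growth}, there is $\beta$ such that $\varphi_\delta(t)\le\beta t^p$ for $t\ge1$ and small $\delta$. Consider the integral defining $\Psi_\delta(z)$. Where $|t|\ge|z|$ or $|z+t|\le1$, we have $1+|z+t|\le2(1+|t|)$. Elsewhere, $\varphi_\delta(|z+t|)\le\beta(2|z|)^p$. Hence
\[
\Psi_\delta(z)\le2^{p+1}\Psi_\delta(0)+C|z|^p .
\]
We use this bound for $|z|>M\ge1$ and \eqref{peetre} for $|z|\le M$. With $v_k=u_k$, we find
\[
R_k\le(1+M)^{p+1}\Psi_{\delta_k}(0)+C\iint_{|u_k(x)-u_k(y)|>M}|u_k(x)-u_k(y)|^p\,dx\,dy .
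\]
Since $(u_k)$ converges in $L^p(I)$, the last term tends to $0$ as $M\to\infty$, uniformly in $k$. Thus \eqref{Rk} holds by \eqref{psi0}, and Lemma \ref{lem-per} gives \eqref{goal}.
\end{proof}

This finishes the proof of Proposition \ref{prop-osc}, and with it that of Theorem \ref{thm1}.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}

In this section $d=1$. On $I$ we consider the functions $U(x):=x$ and $H:=\mathbf 1_{(1/2,1)}$.

\subsection{Two lemmas}

In the next two lemmas, $\varphi\ge0$ is any Borel function with $\varphi(0)=0$. The first one makes a jump cheap. We separate its two sides by a thin and very high plateau, and treat the new jumps in the same way.

\begin{lemma}\label{lem-cantor}
Let $p>1$ and let $0=T_0<1\le T_1<T_2<\cdots$ tend to infinity. Set $\lambda_k=\max_{0\le j<k}\varphi(T_k-T_j)$, and assume that
\begin{equation}\label{sum}
\sum_{k\ge1}4^{kp}\lambda_kT_{k+1}^{p(p-1)}<\infty .
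\end{equation}
Then there is a sequence $u_n\to H$ in $L^p(I)$ such that $\Lambda_{1/T_n}(u_n,I)\to0$.
\end{lemma}

\begin{proof}
Set $\eps_k=4^{-k}T_k^{-p}$, so that $\eps_{k+1}\le\eps_k/4$. Fix $n\ge1$, and let $F_{n+1}$ be the closed interval of length $\eps_{n+1}$ centered at $1/2$. For $k>n$, obtain $F_{k+1}$ from $F_k$ by keeping, in each component, the two closed end intervals of length $\eps_{k+1}$. Then $F_k$ has at most $2^k$ components, each of length $\eps_k$, and $\bigcap_kF_k$ is a null set. Define
\[
w_n=T_nH\ \text{ on }I\setminus F_{n+1},\qquad w_n=T_k\ \text{ on }F_k\setminus F_{k+1}\quad(k>n).
\]
We have $\int_I|w_n-T_nH|^p\le\sum_{k>n}2^k\eps_kT_k^p\le1$, so $u_n:=w_n/T_n\to H$ in $L^p(I)$.

The integral of $|x-y|^{-p-1}$ over the product of two opposite half-lines at distance $\eps$ equals $\eps^{1-p}/(p(p-1))$. Hence the two components of $I\setminus F_{n+1}$ contribute at most $C\lambda_n\eps_{n+1}^{1-p}$ to $\Lambda(w_n,I)$. Each component of $F_k\setminus F_{k+1}$ is at distance $\eps_{k+1}$ from $I\setminus F_k$, where $w_n$ takes only values $T_j$ with $j<k$. Its interaction with $I\setminus F_k$ is thus at most $C\lambda_k\eps_{k+1}^{1-p}$. Almost every other pair of points has $w_n(x)=w_n(y)$. Therefore
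\[
\Lambda(w_n,I)\le C\sum_{k\ge n}2^k\lambda_k\eps_{k+1}^{1-p}\le C\sum_{k\ge n}4^{kp}\lambda_kT_{k+1}^{p(p-1)} .
\]
Since $\Lambda_{1/T_n}(u_n,I)=T_n^{-p}\Lambda(w_n,I)$, the lemma follows.
\end{proof}

The second lemma is a lower bound for functions which, in a weak sense, have no large jumps. For a measurable $w:I\to\R$ and an interval $J\subset I$, set
\[
D_w(J):=|J|^{-2}\,\big|\{(x,y)\in J^2;\ |w(x)-w(y)|>1\}\big| .
\]
We say that $w$ is \emph{regular} if
\[
\liminf_{h\to0}\ \sup_{J\subset I,\ |J|=h}D_w(J)=0 .
\]

\begin{lemma}\label{lem-reg}
Let $p>1$ and suppose that $\varphi\ge c_0>0$ on $[1,6]$. There is $c_1=c_1(p,c_0)>0$ with the following property. If $\delta_n\to0$, if $u_n$ converges in $L^p(I)$ to $U$ or to $H$, and if each $u_n/\delta_n$ is regular, then
\[
\liminf_{n\to\infty}\Lambda_{\delta_n}(u_n,I)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $w$ be regular, with $\Lambda(w,I)<\infty$. We shall find a set $G\subset I$ such that
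\begin{equation}\label{G}
|G|\ge4/5,\qquad\sup_Gw-\inf_Gw\le C\big(1+\Lambda(w,I)^{1/p}\big),
\end{equation}
where $C=C(p,c_0)$. This implies the lemma. Indeed, we may assume that the energies are finite. The sets $G_n$ associated with $u_n/\delta_n$ meet both $(0,1/4)$ and $(3/4,1)$ in measure at least $1/20$. Hence
\[
\frac12\le\liminf_n\Big(\sup_{G_n}u_n-\inf_{G_n}u_n\Big)\le C\liminf_n\Lambda_{\delta_n}(u_n,I)^{1/p}.
\]

For an interval $J\subset I$, put
\[
\theta(J):=\min_{a\in\R}\frac{|\{x\in J;\ |w(x)-a|>1\}|}{|J|}.
\]
The minimum is attained, since the quotient is lower semicontinuous in $a$ and tends to $1$ as $|a|\to\infty$. We fix a minimizer $a(J)$ and call $\{x\in J;\ |w(x)-a(J)|>1\}$ the \emph{exceptional set} of $J$. By Fubini's theorem, $\theta(J)\le D_w(J)$. Define $\eps>0$ by
\[
2^pc_0^{-1}\eps\sum_{j\ge0}2^{-j(p-1)}=1/20.
\]

\emph{Step 1: if $K\subset I$ is an interval with $|K|^{p-1}\Lambda(w,K)\le2^{p-1}\eps$, then $\theta(K)\le1/10$.}

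Let $\Theta_j$ be the supremum of $\theta(J)$ over the intervals $J\subset K$ of length $2^{-j}|K|$. If $J\subset J'$ and $|J'|\le2|J|$, then $D_w(J)\le4D_w(J')$. Since $w$ is regular, it follows that $\Theta_j\le1/20$ for some $j$. By downward induction and the choice of $\eps$, it suffices to prove that
\begin{equation}\label{ind}
\Theta_{j+1}\le1/10\quad\Longrightarrow\quad\Theta_j\le\Theta_{j+1}+2^pc_0^{-1}\eps\,2^{-j(p-1)} .
\end{equation}
Let $J\subset K$ have length $2^{-j}|K|$, and let $J_-,J_0,J_+$ be its left, middle and right halves. The exceptional sets of $J_0$ and $J_\pm$ are too small to cover $J_0\cap J_\pm$, so $|a(J_\pm)-a(J_0)|\le2$. Consequently the set $A=\{x\in J;\ |w(x)-a(J_0)|\le3\}$ has measure at least $(1-\Theta_{j+1})|J|\ge|J|/2$.

On $A\times A$ we have $|w(x)-w(y)|\le6$. So the pairs in $A\times A$ with $|w(x)-w(y)|>1$ have measure at most $c_0^{-1}|J|^{p+1}\Lambda(w,K)$. Hence, for some $x\in A$,
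\[
|\{y\in A;\ |w(y)-w(x)|>1\}|\le2c_0^{-1}|J|^p\Lambda(w,K).
\]
Taking $a=w(x)$ gives $\theta(J)\le\Theta_{j+1}+2c_0^{-1}|J|^{p-1}\Lambda(w,K)$, and \eqref{ind} follows.

\emph{Step 2: proof of \eqref{G}.} For $x\in[0,1]$ and $0<\rho\le1$, let $B(x,\rho)=(x-\rho,x+\rho)\cap I$; its length lies in $[\rho,2\rho]$. Let $r(x)$ be the largest $\rho\in(0,1]$ such that
\[
\rho^{p-1}\Lambda(w,B(x,\rho))\le\eps.
\]
The function $r$ is $1$-Lipschitz, because $B(y,\rho-|x-y|)\subset B(x,\rho)$. Since $\int_I\Lambda(w,B(x,\rho))\,dx\le2\rho\Lambda(w,I)$, we have $|\{r<\rho\}|\le2\eps^{-1}\rho^p\Lambda(w,I)$ for $\rho\le1$. As $p>1$, this yields
\begin{equation}\label{1r}
\int_I\frac{dx}{r(x)}\le1+\int_1^\infty\min\{1,\,2\eps^{-1}\Lambda(w,I)t^{-p}\}\,dt\le C\big(1+\Lambda(w,I)^{1/p}\big).
\end{equation}

Set $K_x=B(x,r(x))$. By Step 1, $\theta(K_x)\le1/10$. If $|x-y|\le r(x)/4$, then $|K_x\cap K_y|\ge r(x)/2$, whereas the exceptional sets of $K_x$ and $K_y$ have total measure at most $9r(x)/20$. Thus $|a(K_x)-a(K_y)|\le2$. Now go from one point of $[0,1]$ to any larger one by steps $x\mapsto x+r(x)/4$, the last step being possibly shorter. Each full step contributes at least $1/5$ to $\int_Idx/r$. Hence
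\[
|a(K_x)-a(K_y)|\le2+10\int_I\frac{dt}{r(t)}\qquad\text{for all }x,y\in[0,1].
\]
Cover $[0,1]$ by finitely many intervals $(x-r(x),x+r(x))$ in such a way that no point lies in more than two of them. Let $G$ be the complement in $I$ of the exceptional sets of the corresponding $K_x$. Then $|G|\ge4/5$, and \eqref{G} follows from \eqref{1r}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We make $\varphi$ very small at the points $T_k-T_j$, so that Lemma \ref{lem-cantor} applies, and very large around them. The large values will prevent us from adding up cheap jumps.

Fix an integer $B\ge8^{p/(p-1)}$. Let $T_0=0$, and choose inductively positive integers $T_k$ such that, for $k\ge1$,
\begin{equation}\label{Tk}
T_k\text{ divides }T_{k+1},\qquad T_k^{1/4}\ge B^k(1+T_{k-1}),\qquad\omega(t)\ge kB^k\ \text{ for }t\ge T_k/2 .
\end{equation}
For $k\ge1$, set $\ell_k=B^{-k}T_k^{-p}$ and
\[
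W_k=\bigcup_{n=1}^{B^k}\big[nT_k-2\sqrt{T_k},\,nT_k+2\sqrt{T_k}\big],\qquad
N_k=\bigcup_{j=0}^{k-1}(T_k-T_j-1,\,T_k-T_j+1).
\]
Then $N_k\subset W_k$. The $1$-neighborhood of $W_k$ lies in $[3T_k/4,2B^kT_k]$, and these intervals are pairwise disjoint. Let
\[
\psi(t)=\min\{t^{p+1},t\}+\sum_{k\ge1}\ell_k^{-1}\big(1-\dist(t,W_k)\big)_+ .
\]
Define $\varphi=\psi$ outside $\bigcup_kN_k$. On each component of $N_k$, let $\varphi$ equal $\ell_{k+1}^{p-1}$ at the midpoint, agree with $\psi$ at the endpoints, and be affine on both halves. Then $\varphi$ is continuous, and $0<\varphi\le\psi$ on $(0,\infty)$.

The $k$-th term of the series contributes at most $C\ell_k^{-1}T_k^{-p-1/2}\le CB^{-k}$ to $\int_0^\infty\psi(t)t^{-p-1}\,dt$. As $p>1$, this integral is finite. By \eqref{Tk}, the $k$-th term is at most $(2t)^p\omega(t)/k$, so $\varphi(t)=o(t^p\omega(t))$ at infinity. A constant multiple of $\varphi$ thus satisfies \eqref{int} and the two bounds in the theorem. This factor has no effect on the existence of a $\Gamma$-limit, and we omit it.

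We shall use three properties of $\varphi$, valid for $k\ge2$:
\begin{gather}
\varphi\ge\ell_k^{p-1}\quad\text{on }[1,2T_k/3],\label{P1}\\
\varphi\ge\ell_k^{-1}\quad\text{on }W_k\setminus N_k,\label{P2}\\
\dist(t,T_k\Z)\le\varphi(t)+T_{k-1}+1\quad\text{for all }t\ge0 .\label{P3}
\end{gather}
The first two are immediate. For the third, note that $t\le\varphi(t)+1$ outside $\bigcup_iN_i$. If $t\in N_i$, then $t$ is within $1$ of some $T_i-T_j$, and each of $T_i,T_j$ either belongs to $T_k\Z$ or lies in $[0,T_{k-1}]$.

\begin{lemma}\label{lem-rigid}
Let $\varphi$ be the function just defined. Suppose that $w\in L^p(I)$ is not regular and that $\Lambda(w,I)<\infty$. Then, for a.e.\ $(y,y')\in I^2$,
\[
|w(y)-w(y')|\notin\bigcup_{n\ge1}[2T_n,4T_n].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $w$ takes large values.} Let $m_k=|\{|w|>T_k/3\}|$. If $|J|=\ell_k$, then \eqref{P1} gives
\[
D_w(J)\le2m_k/\ell_k+\Lambda(w,J).
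\]
The last term tends to $0$ as $k\to\infty$, uniformly in $J$, by absolute continuity of the integral. Since $w$ is not regular, there is $c>0$ such that $m_k\ge2c\ell_k$ for all large $k$.

\emph{Step 2: many of these values are close to multiples of $T_k$.} Let $f_k=\dist(w,T_k\Z)$. Then $|f_k(x)-f_k(y)|\le\dist(|w(x)-w(y)|,T_k\Z)$. By \eqref{P3} and \eqref{Tk}, for large $k$ and every interval $J\subset I$,
\[
\fint_J\fint_J|f_k(x)-f_k(y)|\,dx\,dy\le\Lambda(w,I)+T_{k-1}+1\le2T_k^{1/4}.
\]
Also $\int_If_k\le\|w\|_{L^1}$. The John--Nirenberg inequality \cite{JN} states that
\[
\big|\{x\in I;\ |f(x)-\textstyle\int_If|>t\}\big|\le C\exp\big(-t/(C\|f\|_{BMO(I)})\big)
\]
with an absolute constant $C$. Since $\ell_k\ge T_k^{-p-1}$, it yields, for large $k$,
\[
|\{f_k>\sqrt{T_k}\}|\le C\exp(-T_k^{1/4}/C)=o(\ell_k).
\]
Moreover, $|\{|w|>B^kT_k\}|\le\|w\|_{L^p}^pB^{-k(p-1)}\ell_k=o(\ell_k)$. Hence the sets
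\[
X_k:=\{x\in I;\ T_k/3<|w(x)|\le B^kT_k,\ f_k(x)\le\sqrt{T_k}\}
\]
satisfy $|X_k|\ge c\ell_k$ for large $k$. Clearly $|X_k|\to0$.

\emph{Step 3: conclusion.} For a.e.\ $y$ we have $\int_I\varphi(|w(x)-w(y)|)\,dx<\infty$. Fix such a $y$. As soon as $\sqrt{T_k}\ge|w(y)|$, we have $|w(x)-w(y)|\in W_k$ for all $x\in X_k$. By \eqref{P2},
\[
|\{x\in X_k;\ |w(x)-w(y)|\notin N_k\}|\le\ell_k\int_{X_k}\varphi(|w(x)-w(y)|)\,dx=o(\ell_k).
\]
Let $y'$ be another such point. For large $k$ there is then $x\in X_k$ for which both $|w(x)-w(y)|$ and $|w(x)-w(y')|$ belong to $N_k$. The numbers $w(x)-w(y)$ and $w(x)-w(y')$ have the same sign, namely that of $w(x)$. So $|w(y)-w(y')|$ is within $2$ of $|T_i-T_j|$ for some $i,j\ge0$. For each $n\ge1$, the number $|T_i-T_j|$ is either at most $T_n$ or at least $T_{n+1}-T_n$. The conclusion follows from \eqref{Tk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
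Suppose that $\Lambda_\delta(\cdot,I)$ has a $\Gamma$-limit $F$. In the notation of Lemma \ref{lem-cantor},
\[
\lambda_k=\ell_{k+1}^{p-1}\le8^{-kp}\,T_{k+1}^{-p(p-1)} .
\]
So \eqref{sum} holds, and therefore $F(H)=0$. Evaluating a recovery family for $H$ at $\delta_n=1/(3T_n)$, we obtain a sequence $u_n\to H$ in $L^p(I)$ with $\Lambda_{\delta_n}(u_n,I)\to0$.

Set $w_n=u_n/\delta_n$. For large $n$ we have $\Lambda(w_n,I)<\infty$, and $|w_n(y)-w_n(y')|\in[2T_n,4T_n]$ on a subset of $I^2$ of positive measure. By Lemma \ref{lem-rigid}, $w_n$ is regular. Since $\varphi\ge1$ on $[1,6]$, Lemma \ref{lem-reg} gives $\liminf_n\Lambda_{\delta_n}(u_n,I)>0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of i)]
Let $\tilde\varphi(t)=t^{-p(p-1)}\mathbf 1_{[1,\infty)}(t)$, and denote by $\tilde\Lambda$, $\tilde\Lambda_\delta$ the associated functionals. By assumption, $\Lambda_\delta\ge c\,\tilde\Lambda_{t_0\delta}$ for some $c,t_0>0$. By (G2), there is a family $u_\delta\to U$ in $L^p(I)$ with $\limsup_{\delta\to0}\Lambda_\delta(u_\delta,I)\le\kappa$. In view of Lemma \ref{lem-reg}, applied to $\tilde\varphi$, it is enough to show that every $w\in L^p(I)$ with $\tilde\Lambda(w,I)<\infty$ is regular.

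Let $J\subset I$ have length $h$. The set $\{x\in J;\ |w(x)|>h^{-1/p}\}$ has measure at most $h\int_J|w|^p$. If $x,y\in J$ are outside this set and $|w(x)-w(y)|>1$, then $\tilde\varphi(|w(x)-w(y)|)\ge2^{-p(p-1)}h^{p-1}$. Therefore
\[
D_w(J)\le2\int_J|w|^p+2^{p(p-1)}\tilde\Lambda(w,J).
\]
The right-hand side tends to $0$ as $h\to0$, uniformly in $J$.
\end{proof}

\begin{proof}[Proof of ii)]
Choose $M\ge2$ with $4^pM^{p(p-1)-q}<1$, and let $T_k=M^k$ for $k\ge1$. Then $\lambda_k\le CM^{-kq}$ for large $k$, so \eqref{sum} holds. Lemma \ref{lem-cantor} and (G1) give $\Lambda_0(H,I)=0$. Since $H\notin W^{1,p}(I)$, this forces $\kappa=0$.
\end{proof}

\begin{proof}[Proof of iii)]
Let $\eps,L>0$ and $R=\sinh(L/(2\eps))$, and define
\[
u_L(x)=\frac12+\frac\eps L\arsinh\big(R(2x-1)\big),\qquad x\in I .
\]
Then $0\le u_L\le1$. For fixed $\eps$, $u_L\to H$ a.e.\ and in $L^1(I)$ as $L\to\infty$. We substitute $R(2x-1)=\sinh s$ and $R(2y-1)=\sinh t$, where $|s|,|t|<L/(2\eps)$, and use the identity
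\[
\frac{dx\,dy}{|x-y|^2}=\frac{\cosh s\cosh t}{(\sinh s-\sinh t)^2}\,ds\,dt
=\Big(\frac1{4\sinh^2\frac{s-t}2}+\frac1{4\cosh^2\frac{s+t}2}\Big)\,ds\,dt .
\]
Integrating first with $\tau=\eps|s-t|$ fixed, we obtain
\[
\Lambda_{1/L}(u_L,I)\le2\int_0^\infty\frac{\varphi(\tau)}{\tau^2}\Big(\frac{\tau/(2\eps)}{\sinh(\tau/(2\eps))}\Big)^2d\tau+\frac1{\eps L}\int_0^L\varphi(\tau)\,d\tau .
\]
By assumption, the last term tends to $0$ along some sequence $L\to\infty$. By (G1), $\kappa=\Lambda_0(H,I)$ is thus bounded by the first term, for every $\eps>0$. That term tends to $0$ as $\eps\to0$, by \eqref{int} and dominated convergence.
\end{proof}

\end{document}
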